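\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{High-dimensional tennis balls with extreme parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers and Wyczesany found constants $\alpha,\e>0$ such that for every $n$ some continuous odd map $S^{\lfloor\alpha n\rfloor}\to S^n$ has an image whose $\e$-expansion contains no great circle. We determine the exact range of each constant: $\alpha$ can be any number less than $1$, and $\e$ can be any number less than $\pi/4$. For $k$-dimensional subspheres the sharp threshold for $\e$ is $\arccos(1/\sqrt{k+1})$. In codimension $\delta n$, the best $\e$ for great circles lies between $c(\delta/\log(2/\delta))^{3/2}$ and $\pi\delta$, and the best $\e$ for $k$-dimensional subspheres has order exactly $\sqrt{\delta+k/n}$ once $k$ exceeds any fixed positive power of $1/\delta$.
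\end{abstract}

\section{Introduction}

Suppose that a sphere of large dimension is mapped continuously into $S^n$, with antipodal points going to antipodal points. How closely must its image follow some great circle? To make the question precise, we give $S^n$ its geodesic distance and write $X_\e$ for the \emph{$\e$-expansion} $\{y:\dist(y,X)\le\e\}$ of a set $X$. Following Gowers and Wyczesany \cite{GW}, we call the image of a continuous odd map $S^m\to S^n$ an $m$-dimensional \emph{topological subsphere}, and the unit sphere of a $(k+1)$-dimensional subspace of $\R^{n+1}$ a $k$-dimensional \emph{linear subsphere}.

By the Borsuk--Ulam theorem, an $m$-dimensional topological subsphere $X$ meets every subspace of codimension at most $m$. So if $m$ is proportional to $n$, then $X$ is a large set, and experience with Dvoretzky's theorem might suggest that $X_\e$ should contain a great circle. The main theorem of \cite{GW} is that it need not: there are constants $\alpha,\e>0$ for which the following statement is true.
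\begin{quote}
$T(\alpha,\e)$: for every $n$, some $\lfloor\alpha n\rfloor$-dimensional topological subsphere $X\subset S^n$ has no great circle inside $X_\e$.
\end{quote}
Gowers and Wyczesany call such an $X$ a \emph{tennis ball}. They obtain one by applying a staircase function to each coordinate of a random linear subsphere. Both constants are very small: the value they report for $\alpha$ is $4.3\times10^{-5}$, and their argument needs $\e\le10^{-8}$. Their later paper \cite{GW2} treats the question of Milman that motivated the problem, and we know of no subsequent improvement of the theorem itself.

Our first result says exactly how large each of the two constants can be.

\begin{theorem}\label{range}
For every $\alpha\in(0,1)$ there exists $\e>0$ such that $T(\alpha,\e)$ holds, and for every $\e\in(0,\pi/4)$ there exists $\alpha>0$ such that $T(\alpha,\e)$ holds. The first assertion is false for $\alpha=1$ and the second is false for $\e=\pi/4$.
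\end{theorem}

This strengthens the anti-Ramsey statement in \cite{GW}, where the first colour class was shown only to avoid subspheres of dimension very close to $n$.

\begin{corollary}
For every $\delta\in(0,1)$ there exists $\eta>0$ such that every $S^n$ can be partitioned into sets $R$ and $B$ for which $R_\eta$ contains no linear subsphere of dimension at least $\delta n$ and $B_\eta$ contains no great circle.
\end{corollary}

\begin{proof}
Take $X$ as in $T(1-\delta,\e)$, and let $B=X_{\e/2}$ and $\eta=\e/3$. Then $B_\eta\subset X_\e$. Also, $R_\eta$ is disjoint from $X$, which meets every linear subsphere of dimension at least $\delta n$.
\end{proof}

We shall deduce Theorem \ref{range} from more precise results, which address the general question posed in \cite[Question 1.2]{GW}: for which $m$ is $X_\e$ forced to contain a linear subsphere of dimension $k$? Put
\[\theta_k=\arccos\frac1{\sqrt{k+1}},\]
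so that $\theta_1=\pi/4$. It turns out that as $\e$ drops below $\theta_k$, the dimension required jumps from $k$ to a constant multiple of $n$.

\begin{theorem}\label{threshold}
Let $k$ be a positive integer.
\begin{enumerate}
\item[(i)] For every $\e\in(0,\theta_k)$ there exist $\alpha,\gamma>0$ with the following property. For every $n$ there is a continuous odd map $\psi:S^n\to S^n$ such that, if $Y$ is a uniformly random linear subsphere of dimension $\lfloor\alpha n\rfloor$, then with probability at least $1-e^{-\gamma n}$ the set $\psi(Y)_\e$ contains no $k$-dimensional linear subsphere.
\item[(ii)] If $X$ is any topological subsphere of dimension at least $k$, then $X_{\theta_k}$ contains a $k$-dimensional linear subsphere.
\end{enumerate}
\end{theorem}

To describe what happens when $m$ is close to $n$, we need some notation.

\begin{definition}
For $1\le k\le n$ and a non-empty compact set $X\subset S^n$, let $\e_k(X)$ be the least $\e$ such that $X_\e$ contains a $k$-dimensional linear subsphere. Let $\e_k(m,n)$ be the supremum of $\e_k(X)$ over all $m$-dimensional topological subspheres $X$ of $S^n$.
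\end{definition}

The letters $c$ and $C$ stand for positive constants, which are absolute unless a subscript indicates otherwise. In the next two theorems the codimension $n-m$ is arbitrary, and may even be 1.

\begin{theorem}\label{fixedk}
Let $1\le m<n$ and $\delta=(n-m)/n$. Then
\[c\Bigl(\frac{\delta}{\log(2/\delta)}\Bigr)^{3/2}\le\e_1(m,n)\le\pi\delta.\]
More generally, $\e_k(m,n)\ge c_k\bigl(\delta/\log(2/\delta)\bigr)^{1/2+1/k}$ for $1\le k\le n$.
\end{theorem}

\begin{theorem}\label{largek}
Let $1\le m<n$, $\delta=(n-m)/n$ and $\beta>0$. If $\delta^{-\beta}\le k\le n$, then
\[c_\beta\sqrt{\delta+k/n}\le\e_k(m,n)\le C\sqrt{\delta+k/n}.\]
The upper bound holds for all $1\le k\le n$.
\end{theorem}

Thus, for $\e^{-\beta}\le k\le c\e^2n$, the question of Gowers and Wyczesany is answered up to a constant factor in the codimension: the critical value of $n-m$ has order $\e^2n$. For great circles and small $\e$ we place it between $\lfloor\e n/\pi\rfloor$ and $C\e^{2/3}\log(1/\e)\,n$. We have not been able to close this last gap.

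The examples for Theorems \ref{fixedk} and \ref{largek} are smoothly embedded. They have the form $\psi(Y)$, where $\psi$ is an odd diffeomorphism of $S^n$, both $\psi$ and $\psi^{-1}$ are 2-Lipschitz, and all but a proportion $e^{-n}$ of the $m$-dimensional linear subspheres $Y$ will do. So all our constructions also improve the stronger form of the theorem of \cite{GW}, which concerns the image of a random subsphere under a fixed map.

Let us say where the ingredients come from. In place of the staircase function we use the Gaussian polynomials of Kostlan \cite{Kostlan}. For Theorem \ref{threshold} we add together polynomials of widely separated degrees, in the spirit of Assouad's snowflake embedding \cite{Assouad}, and then apply a covering theorem of Ky Fan \cite{Fan}. A similar use of alternating signs, to find a badly behaved vector in every subspace, appears in work of Chalendar, Fricain, Popov, Timotin and Troitsky on James spaces \cite{CFPTT}. The upper bound in Theorem \ref{fixedk} comes from inscribing a regular polygon in $X$. It uses the connectivity of Stiefel manifolds in a way familiar from Knaster's problem (see \cite{Makeev,BK}), and is a relative of Gromov's argument for two-dimensional sections of convex bodies, reported in \cite{Milman}. The upper bound in Theorem \ref{largek} is a short application of a method of Schechtman \cite{Schechtman}.

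\section{The construction}

We write $|\cdot|$ for the Euclidean norm. Tensor powers carry their usual inner product, so that $\ip{x^{\otimes p},y^{\otimes p}}=\ip{x,y}^p$. A \emph{Gaussian operator} between finite-dimensional Euclidean spaces is one whose matrix with respect to orthonormal bases has independent standard normal entries. We shall use the following standard estimate several times.

\begin{lemma}\label{deviation}
Let $G:H\to\R^N$ be a Gaussian operator. Let $T$ be a subset of the unit ball of $H$ that is the image of a subset of the unit ball of $\R^D$ under a $\Lambda$-Lipschitz map, where $\Lambda\ge2$. Then for every $t\ge0$, with probability at least $1-e^{-t^2}$,
\[\sup_{u\in T}\bigl||Gu|-\sqrt N|u|\bigr|\le C\bigl(\sqrt{D\log\Lambda}+t\bigr).\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1.4]{LMPV}, the assertion holds for any subset $T$ of the unit ball if the right-hand side is replaced by $C(w(T)+t)$, where $w(T)=\E\sup_{u\in T}\ip{g,u}$ and $g$ is a standard Gaussian vector. Our set $T$ has an $s$-net of size at most $(3\Lambda/s)^D$ for each $s\le1$, so Dudley's entropy bound (see \cite[Chapter 8]{Vershynin}) gives $w(T)\le C\sqrt{D\log\Lambda}$.
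\end{proof}

\subsection{A tennis ball map with many scales}

Let $J$ be a positive integer, let $b\ge3$ be an odd integer, and put $p_j=b^j$. For $x\in S^n$ define
\[\Phi(x)=J^{-1/2}\bigl(x^{\otimes p_1},\dots,x^{\otimes p_J}\bigr),\]
which is a unit vector in the orthogonal sum $H$ of the corresponding tensor powers. The map $\Phi$ is odd, and
\[\ip{\Phi(x),\Phi(y)}=K(x,y),\qquad\text{where}\quad K(x,y)=\frac1J\sum_{j=1}^J\ip{x,y}^{p_j}.\]
Since $1-t^p\le p(1-t)$ on $[-1,1]$, we have $|\Phi(x)-\Phi(y)|^2\le p_J|x-y|^2$.

Now let $G:H\to\R^{n+1}$ be a Gaussian operator. Almost surely $G\Phi$ has no zero on $S^n$. Indeed, for each $x$ the equation $G\Phi(x)=0$ imposes $n+1$ independent linear conditions on $G$, so the solutions $(x,G)$ form a smooth manifold whose dimension is one less than that of the space of operators, and its projection to that space has measure zero. Our first map is
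\begin{equation}\label{firstmap}
\psi(x)=\frac{G\Phi(x)}{|G\Phi(x)|}.
\end{equation}

\begin{lemma}\label{kernel}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $0<\eta<1$ and let $Y\subset S^n$ be a linear subsphere of dimension $m$, where $(m+1)J\log b\le c_0\eta^2n$. Then with probability at least $1-e^{-c_0\eta^2n}$ the map \eqref{firstmap} satisfies
\begin{equation}\label{approx}
|\ip{\psi(x),\psi(y)}-K(x,y)|\le\eta\qquad\text{for all }x,y\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\{(\Phi(x)+\Phi(y))/2:x,y\in Y\}$. This set also contains the vectors $\Phi(x)$ and $(\Phi(x)-\Phi(y))/2$. Parametrizing it by $(x,y)/\sqrt2$, we may apply Lemma \ref{deviation} with $D=2m+2$, $\Lambda=b^J$ and $t^2=c_0\eta^2n$. Write $A=G/\sqrt{n+1}$. If $c_0$ is small enough, then with the stated probability $\bigl||Au|^2-|u|^2\bigr|\le\eta/4$ for every $u\in T$. By polarization, $\ip{A\Phi(x),A\Phi(y)}$ is then within $\eta/2$ of $K(x,y)$. Since $|A\Phi(x)|\,|A\Phi(y)|$ is within $\eta/4$ of 1, normalizing the two vectors changes their inner product by at most $\eta/4$.
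\end{proof}

\subsection{A tennis ball map close to the identity}\label{secondmap}

For subspheres of almost full dimension there is no room for an estimate like \eqref{approx}, and we perturb the identity instead. Let $p\ge3$ be odd, and this time let $G:(\R^{n+1})^{\otimes p}\to\R^{n+1}$ be a Gaussian operator. Define $F(0)=0$ and
\[F(x)=|x|^{1-p}\,Gx^{\otimes p}\qquad(x\ne0).\]
Then $F$ is odd and homogeneous of degree 1.

\begin{lemma}\label{lipschitz}
There is an absolute constant $C_1\ge1$ such that, with probability at least $1-e^{-2n}$, the Lipschitz constant of $F$ is at most $C_1\sqrt{np\log p}$.
\end{lemma}

\begin{proof}
By homogeneity it is enough to bound the derivative of $F$ at a unit vector $x$ in a unit direction $v$. This derivative is $Gu(x,v)$, where
\[u(x,v)=\sum_{i=1}^px^{\otimes(i-1)}\otimes v\otimes x^{\otimes(p-i)}-(p-1)\ip{x,v}x^{\otimes p}.\]
If $v=ax+w$ with $w\perp x$, then $|u(x,v)|^2=a^2+p|w|^2\le p$. Also, $u$ is $Cp^2$-Lipschitz on $S^n\times S^n$, as one sees by changing one factor at a time. Now apply Lemma \ref{deviation} to the set of all vectors $u(x,v)/\sqrt p$, with $N=n+1$, $D=2n+2$, $\Lambda=Cp^2$ and $t^2=2n$.
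\end{proof}

Put
\[\lambda=\frac1{4C_1\sqrt{np\log p}}\qquad\text{and}\qquad\Theta(x)=x+\lambda F(x).\]
Suppose that the conclusion of Lemma \ref{lipschitz} holds. Then $\lambda F$ is $\frac14$-Lipschitz, so by the contraction mapping theorem $\Theta$ is a bijection of $\R^{n+1}$, and it multiplies every distance by a factor between $3/4$ and $5/4$. It is odd and homogeneous, and it is a diffeomorphism away from the origin. Our second map is
\begin{equation}\label{second}
\psi(y)=\frac{\Theta^{-1}(y)}{|\Theta^{-1}(y)|}.
\end{equation}
This is an odd diffeomorphism of $S^n$ with inverse $x\mapsto\Theta(x)/|\Theta(x)|$. Radial projection is $a^{-1}$-Lipschitz on $\{x:|x|\ge a\}$, so $\psi$ and $\psi^{-1}$ have Lipschitz constant at most $5/3$.

\section{Proving that the threshold is $\theta_k$}

The reason for using many scales is that any bounded number of points then look, as far as $K$ is concerned, like the leaves of a tree. If we list the leaves in their natural order, then alternating sums are no longer than they would be for orthonormal vectors. Here is the precise statement.

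\begin{lemma}\label{ordering}
Let $0<\eta\le1/2$ and let $M$ be a positive integer. Suppose that $J\ge1/\eta$ and $b\ge M^2\eta^{-1}\log(1/\eta)$. Then any points $x_1,\dots,x_M\in S^n$ can be reordered, and some of them replaced by their negatives, in such a way that
\[\sum_{i,l=0}^k(-1)^{i+l}K(x_{r_i},x_{r_l})\le k+1+2\eta(k+1)^2\]
whenever $1\le r_0<\dots<r_k\le M$.
\end{lemma}

\begin{proof}
For $1\le j\le J+1$ let $\rho_j=\sqrt{2b^{-j}\log(1/\eta)}$, and note that $M\rho_1\le\sqrt{2\eta}\le1$. Form a graph on $\{1,\dots,M\}$ by joining $r$ to $s$ if $|\ip{x_r,x_s}|\ge\cos\rho_j$, and write $r\sim_js$ if $r$ and $s$ lie in the same component. These relations are unaffected by changes of sign. Each one refines the one before, so we can order the points in such a way that every class of every relation is an interval.

Choose a spanning forest of the graph for $j=1$, and choose the signs so that $\dist(x_r,x_s)\le\rho_1$ for each edge $rs$ of the forest. Two points in the same $\sim_1$-class are now at distance at most $M\rho_1\le1$, so their inner product is positive. Consequently, every edge of the $j$th graph joins points at distance at most $\rho_j$, and $r\sim_js$ implies that $\dist(x_r,x_s)\le M\rho_j$.

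Fix $r$ and $s$, and let $1\le j\le J$. If $r\not\sim_js$, then the inequality $\cos t\le e^{-t^2/2}$, valid on $[0,\pi/2]$, gives
\[|\ip{x_r,x_s}|^{p_j}\le\exp(-p_j\rho_j^2/2)=\eta.\]
If $r\sim_{j+1}s$, then
\[\ip{x_r,x_s}^{p_j}\ge1-p_jM^2\rho_{j+1}^2/2=1-M^2b^{-1}\log(1/\eta)\ge1-\eta.\]
The remaining possibility, that $r\sim_js$ but $r\not\sim_{j+1}s$, occurs for at most one $j$, and for that $j$ we have $0\le\ip{x_r,x_s}^{p_j}\le1$. So if $U(r,s)$ is the proportion of $j\in\{1,\dots,J\}$ such that $r\sim_js$, then
\[|K(x_r,x_s)-U(r,s)|\le\eta+1/J\le2\eta.\]
Finally,
\[\sum_{i,l=0}^k(-1)^{i+l}U(r_i,r_l)=\frac1J\sum_{j=1}^J\sum_I\Bigl(\sum_{i:\,r_i\in I}(-1)^i\Bigr)^2,\]
where $I$ runs over the classes of $\sim_j$. Each $I$ is an interval, so the innermost sum is $0$ or $\pm1$, and for each $j$ at most $k+1$ classes contribute. The right-hand side is therefore at most $k+1$, and the lemma follows.
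\end{proof}

The alternating sum to which we apply this is supplied by the following theorem.

\begin{theorem}[Ky Fan \cite{Fan}]\label{fan}
Let $A_1,\dots,A_M$ be closed subsets of $S^k$ such that $A_r\cap(-A_r)=\emptyset$ for each $r$ and $\bigcup_r(A_r\cup(-A_r))=S^k$. Then there are $y\in S^k$ and indices $r_0<\dots<r_k$ such that $(-1)^iy\in A_{r_i}$ for $0\le i\le k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{threshold}]
(i) Let $\sigma=(\theta_k-\e)/2$ and $\kappa=\cos(\e+\sigma)$, so that $\kappa>1/\sqrt{k+1}$. Let
\[\eta=\frac14\Bigl(\kappa^2-\frac1{k+1}\Bigr),\]
and let $M$ be the least size of a $\sigma$-net of $S^k$. Take the smallest $J$ and the smallest odd $b\ge3$ that satisfy the hypotheses of Lemma \ref{ordering}, and set $\gamma=c_0\eta^2$ and $\alpha=\gamma/(2J\log b)$. All these numbers depend only on $k$ and $\e$.

Let $m=\lfloor\alpha n\rfloor$. If $m=0$, then the identity map will do, since any great circle contains a point orthogonal to a given pair of antipodal points. Otherwise $m+1\le2\alpha n$, so Lemma \ref{kernel} applies to every $m$-dimensional linear subsphere $Y$. By Fubini's theorem we can fix $G$ so that $\psi$ is defined on the whole of $S^n$ and \eqref{approx} holds for a proportion at least $1-e^{-\gamma n}$ of all $Y$.

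Take such a $Y$, and suppose that $\psi(Y)_\e$ contains a $k$-dimensional linear subsphere $L$. By approximating each point of a $\sigma$-net of $L$, we obtain $x_1,\dots,x_M\in Y$ such that every point of $L$ is within $\e+\sigma$ of some $\psi(x_r)$. Reorder the $x_r$ and change their signs as in Lemma \ref{ordering}. Since $\psi$ is odd, the sets
\[A_r=\{y\in L:\ip{y,\psi(x_r)}\ge\kappa\}\]
and their negatives cover $L$, and $A_r\cap(-A_r)=\emptyset$ because $\kappa>0$. With $y$ and $r_0<\dots<r_k$ as given by Theorem \ref{fan}, we have
\[(k+1)\kappa\le\Bigl\langle y,\sum_{i=0}^k(-1)^i\psi(x_{r_i})\Bigr\rangle\le\Bigl|\sum_{i=0}^k(-1)^i\psi(x_{r_i})\Bigr|.\]
By \eqref{approx} and Lemma \ref{ordering}, the square of the right-hand side is at most $k+1+3\eta(k+1)^2$. Hence $\kappa^2\le1/(k+1)+3\eta$, which contradicts the definition of $\eta$.

(ii) Since $X$ meets every subspace of codimension at most $k$, we can choose orthonormal vectors $z_0,\dots,z_k\in X$ one after another. Any unit vector $y$ in their span satisfies $|\ip{y,z_i}|\ge1/\sqrt{k+1}$ for some $i$, so it is within $\theta_k$ of one of the points $\pm z_i\in X$.
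\end{proof}

\begin{remark}
In the proof of (i) we have $\eta\ge c_k\sigma$ and $M\le(C/\sigma)^{k+1}$, so $\alpha\ge c_k\sigma^3/\log(2/\sigma)$. Thus, $\alpha$ depends polynomially on the distance from $\e$ to the threshold.
\end{remark}

\section{Almost every subsphere has an image that is far from linear}

We now turn to the map $\psi$ defined in \eqref{second}. Let $Y$ be the unit sphere of a subspace $E$ of dimension $m+1$, let $d=n-m=\delta n$ be the codimension of $E$, and let $Q$ be the orthogonal projection to $E^\perp$. Then $\psi(Y)$ is the zero set of the function
\[h:S^n\to E^\perp,\qquad h(x)=Q\Theta(x)=Qx+\lambda QGx^{\otimes p}.\]
(The function $h$ makes sense for every $G$.) When the conclusion of Lemma \ref{lipschitz} holds, $h$ is 2-Lipschitz for the Euclidean distance, and therefore
\begin{equation}\label{distance}
\dist(x,\psi(Y))\ge|h(x)|/2\qquad(x\in S^n).
\end{equation}
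So our task is to show that $h$ cannot be small on the whole of a $k$-dimensional linear subsphere. All integrals over spheres will be with respect to the uniform probability measure. The relevant parameter is
\begin{equation}\label{mu}
\mu(k,p)=\Bigl(\int_{S^k}\int_{S^k}\ip{x,y}^{2p}\,dx\,dy\Bigr)^{-1}=\prod_{j=0}^{p-1}\Bigl(1+\frac k{2j+1}\Bigr),
\end{equation}
where the second equality is the usual formula for the moments of a coordinate on the sphere. One can think of $\mu(k,p)$ as the number of independent values that a random polynomial of degree $p$ takes on $S^k$.

\begin{lemma}\label{smallball}
For a fixed subspace $E$ and a fixed $k$-dimensional linear subsphere $L$,
\[\PP\Bigl[\int_L|h|^2\le\lambda^2d/2\Bigr]\le\exp\bigl(-d\mu(k,p)/16\bigr).\]
\end{lemma}

\begin{proof}
Write $\mu=\mu(k,p)$. With respect to an orthonormal basis of $E^\perp$, the $d$ coordinates of $x\mapsto QGx^{\otimes p}$ are independent centred Gaussian processes with covariance $\ip{x,y}^p$. Regard this function as a Gaussian vector in $L_2(L;E^\perp)$. Its covariance operator has finite rank, and by computing the trace and the Hilbert--Schmidt norm we see that the eigenvalues $\nu_i$ satisfy
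\[\sum_i\nu_i=d\qquad\text{and}\qquad\sum_i\nu_i^2=d/\mu.\]
The function $h/\lambda$ is a fixed translate of this Gaussian vector. Expanding in eigenvectors, we obtain $\lambda^{-2}\int_L|h|^2\ge\sum_i(\sqrt{\nu_i}g_i+a_i)^2$, where the $a_i$ are constants and the $g_i$ are independent standard normal variables. For $t>0$,
\[\E e^{-t(\sqrt{\nu_i}g_i+a_i)^2}=\frac{e^{-ta_i^2/(1+2t\nu_i)}}{\sqrt{1+2t\nu_i}}\le\exp(-t\nu_i+t^2\nu_i^2).\]
By Markov's inequality, the probability we want is at most $\exp(td/2-td+t^2d/\mu)$. Now set $t=\mu/4$.
\end{proof}

Once $\mu(k,p)$ is large enough, this probability is so small that we can deal with all $L$ at once.

\begin{proposition}\label{general}
There is an absolute constant $C_2$ with the following property. Let $1\le m<n$, $\delta=(n-m)/n$ and $1\le k\le n$, and let $p\ge3$ be an odd integer such that
\begin{equation}\label{condition}
\mu(k,p)\ge C_2\,k\,\delta^{-1}\log(p/\delta).
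\end{equation}
Then there is an odd diffeomorphism $\psi$ of $S^n$, with $\psi$ and $\psi^{-1}$ both 2-Lipschitz, such that with probability at least $1-e^{-n}$ a random $m$-dimensional linear subsphere $Y$ satisfies
\[\e_k(\psi(Y))\ge\frac c{\sqrt{p\log p}}\Bigl(\sqrt\delta+\frac1p\sqrt{\frac kn}\Bigr).\]
\end{proposition}

\begin{proof}
To begin with, fix $E$ and let $G$ be random. Let
\[\tau=\frac{\lambda\sqrt d}{10}=\frac1{40C_1}\sqrt{\frac{\delta}{p\log p}}.\]
By the usual volume argument, the set of linear isometries $\R^{k+1}\to\R^{n+1}$ contains a $\tau$-net, with respect to the operator norm, of size at most
\[(3/\tau)^{(k+1)(n+1)}\le\exp\bigl(Ckn\log(p/\delta)\bigr).\]
On the other hand, \eqref{condition} says that $d\mu(k,p)\ge C_2kn\log(p/\delta)$. So if $C_2$ is large enough, Lemma \ref{smallball} shows that with probability at least $1-e^{-2n}$ we have $\|h\circ V\|_{L_2(S^k)}\ge\lambda\sqrt{d/2}$ for every isometry $V$ in the net. If $h$ is 2-Lipschitz, then moving $V$ by at most $\tau$ changes this norm by at most $2\tau$. Hence, with probability at least $1-2e^{-2n}\ge1-e^{-n}$, the conclusion of Lemma \ref{lipschitz} holds and
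\begin{equation}\label{ltwo}
\Bigl(\int_L|h|^2\Bigr)^{1/2}\ge\frac{\lambda\sqrt d}2\quad\text{for every $k$-dimensional linear subsphere $L$.}
\end{equation}
By Fubini's theorem we can fix an operator $G$ for which the conclusion of Lemma \ref{lipschitz} holds and for which \eqref{ltwo} holds for a proportion at least $1-e^{-n}$ of all $E$. Let $\psi$ be the corresponding map \eqref{second}.

Take one of these subspaces $E$, take any $L$, and let $a=\max_L|h|$. From \eqref{ltwo} we have $a\ge\lambda\sqrt d/2$. To obtain a bound that involves $k$, let $h_1,\dots,h_d$ be the coordinates of $h$. On every great circle, $h_i$ is a trigonometric polynomial of degree at most $p$, so by Bernstein's inequality its gradient along $L$ has length at most $pa$. Also, $h_i$ is odd, so it has mean zero on $L$. Since the first non-zero eigenvalue of the Laplacian on $S^k$ is $k$, it follows that
\[\frac{k\lambda^2d}4\le k\int_L|h|^2\le\sum_{i=1}^d\int_L|\nabla_Lh_i|^2\le dp^2a^2.\]
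Thus $a\ge\lambda\sqrt k/(2p)$. Averaging the two bounds for $a$ and using \eqref{distance}, we find a point of $L$ at distance at least $\lambda(\sqrt d+\sqrt k/p)/8$ from $\psi(Y)$, which is what we claimed.
\end{proof}

\subsection{Choosing the degree}

We need two lower bounds for the product in \eqref{mu}. Since $\log(1+u)\ge u/(1+u)$,
\begin{equation}\label{muone}
\log\mu(k,p)\ge\sum_{j=0}^{p-1}\frac k{k+1+2j}\ge\frac k2\log\Bigl(1+\frac{2p}{k+1}\Bigr)\ge\frac k2\log\frac pk.
\end{equation}
Since $1+ks\ge(1+k)^s$ for $0\le s\le1$, and $\sum_{j<p}(2j+1)^{-1}\ge\frac12\log p$, we also have
\begin{equation}\label{mutwo}
\mu(k,p)\ge(k+1)^{(\log p)/2}.
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem \ref{fixedk}]
Let $R=\delta^{-1}\log(2/\delta)$, which is at least $\log2$. Let $p$ be the least odd integer that is at least $AR^{2/k}$, where $A\ge10$ will depend only on $k$. Then $3\le p\le2AR^{2/k}$, so $\log(p/\delta)\le C\log A\,\log(2/\delta)$. The right-hand side of \eqref{condition} is therefore at most $CkR\log A$, while by \eqref{muone} the left-hand side is at least $(A/k)^{k/2}R$. So \eqref{condition} holds if $A$ is large enough, and Proposition \ref{general} gives
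\[\e_k(m,n)\ge c\sqrt{\frac\delta{p\log p}}\ge c_kR^{-1/k}\sqrt{\frac{\delta}{\log(2/\delta)}}=c_kR^{-1/2-1/k}.\qedhere\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{largek}]
For $p\ge3$ we have $\log(p/\delta)\le\delta^{-1}\log p$. Since $\delta^{-1}\le k^{1/\beta}$, the right-hand side of \eqref{condition} is at most $C_2(k+1)^{1+2/\beta}\log p$. Choose an odd $p$, depending only on $\beta$, such that $(\log p)/4\ge1+2/\beta$ and $2^{(\log p)/4}\ge C_2\log p$. Then \eqref{condition} follows from \eqref{mutwo}, and Proposition \ref{general} gives $\e_k(m,n)\ge c_\beta\sqrt{\delta+k/n}$.
\end{proof}

\section{Finding a linear subsphere near an arbitrary topological one}

In this section $1\le m<n$ and $d=n-m$, and $X$ is the image of a continuous odd map $f:S^m\to S^n$. We extend $f$ to a continuous odd map $\R^{m+1}\to\R^{n+1}$ by setting $f(tx)=tf(x)$ for $t\ge0$. The image of the extension is the cone over $X$.

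\subsection{Inscribing a regular polygon}

We use Dold's theorem \cite{Dold} in the following form (see also \cite[Section 6.2]{Matousek}). If a non-trivial finite group acts freely and orthogonally on a sphere of dimension $s$, then there is no continuous equivariant map to that sphere from an $s$-connected space on which the group acts.

\begin{proposition}\label{polygon}
If $q$ is a power of 2 and $qd\le n-1$, then $X$ contains the vertices of a regular $2q$-gon inscribed in a great circle.
\end{proposition}

\begin{proof}
For $q=1$ we need only a pair of antipodal points, so assume that $q\ge2$. Let $W$ be the space of sequences $(w_j)_{j\in\Z}$ in $\R^{n+1}$ such that $w_{j+q}=-w_j$ for every $j$, and let $W'$ be the corresponding space of sequences in $\R^{m+1}$. Their unit spheres $S(W)$ and $S(W')$ have dimensions $q(n+1)-1$ and $q(m+1)-1$. The group $\Z/2q\Z$ acts orthogonally on both spaces by shifts. Every non-trivial subgroup contains the shift by $q$, which acts as $-1$, so the action on $S(W)$ is free.

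Let $P\subset W$ be the set of sequences of the form
\[y_j=u\cos(\pi j/q)+v\sin(\pi j/q)\]
with $u$ and $v$ orthonormal. This set is invariant under shifts. It is homeomorphic to the Stiefel manifold of orthonormal pairs in $\R^{n+1}$, so it is $(n-2)$-connected. The join of an $a$-connected complex and an $a'$-connected complex is $(a+a'+2)$-connected, so $P*S(W')$ is $(n-2+q(m+1))$-connected. Our hypothesis says precisely that
\[n-2+q(m+1)\ge q(n+1)-1.\]

Consider the continuous equivariant map from $P*S(W')$ to $W$ that takes the point $ty\oplus(1-t)x$ to the sequence
\[\bigl(ty_j-(1-t)f(x_j)\bigr)_{j\in\Z}.\]
If it had no zero, then by normalizing it we would contradict Dold's theorem. So it has a zero, and there $0<t<1$, because neither $(y_j)$ nor $(f(x_j))$ is the zero sequence. Each $y_j$ is then a unit vector in the cone over $X$, and hence belongs to $X$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{fixedk}]
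Let $q\ge1$ be the largest power of 2 such that $qd\le n-1$. Then $2qd\ge n$. Every point of the great circle given by Proposition \ref{polygon} is within $\pi/(2q)\le\pi d/n$ of a vertex of the polygon.
\end{proof}

\subsection{Subspheres of higher dimension}

\begin{proof}[Proof of the upper bound in Theorem \ref{largek}]
Let $\varphi(z)$ be the Euclidean distance from $z\in\R^{n+1}$ to the cone over $X$. This function is 1-Lipschitz and positively homogeneous. Since $X=-X$, every unit vector $y$ satisfies $\dist(y,X)\le\pi/2$ and $\varphi(y)=\sin\dist(y,X)$.

For $j\ge1$ let $G_j:\R^{j+1}\to\R^{n+1}$ be a Gaussian operator. We bound the oscillation of $\varphi\circ G_j$ on $S^j$ as in \cite{Schechtman}. If $s,t\in S^j$, then $u=G_j(s+t)/2$ and $v=G_j(s-t)/2$ are independent, and $v$ is distributed as $|s-t|/2$ times a standard Gaussian vector. For fixed $u$, the difference $\varphi(u+v)-\varphi(u-v)$ is an odd 2-Lipschitz function of $v$. By Gaussian concentration, therefore,
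\[\PP\bigl[|\varphi(G_js)-\varphi(G_jt)|>a|s-t|\bigr]\le2e^{-a^2/2}\qquad(a>0),\]
and Dudley's bound gives
\begin{equation}\label{osc}
\E\max_{s,t\in S^j}|\varphi(G_js)-\varphi(G_jt)|\le C\sqrt j.
\end{equation}

The image of $G_d$ almost surely has codimension $m$, so it meets $X$, and $\varphi\circ G_d$ vanishes somewhere on $S^d$. Thus, \eqref{osc} with $j=d$ shows that $\E\varphi(g)\le C\sqrt d$ for a standard Gaussian vector $g$. Applying \eqref{osc} again with $j=k$, we deduce that
\[\E\max_{s\in S^k}\varphi(G_ks)\le C\sqrt{d+k}.\]
We may assume that $k\le cn$ for a small constant $c$, since otherwise the result is trivial. Lemma \ref{deviation} with $T=S^k$ and $t=1$ then shows that $\min_{s\in S^k}|G_ks|\ge\sqrt n/2$ with probability greater than $1/2$. By Markov's inequality there is a choice of $G_k$ for which this holds and for which $\max_{s\in S^k}\varphi(G_ks)\le C\sqrt{d+k}$. The unit sphere of its image is a $k$-dimensional linear subsphere on which $\varphi\le C\sqrt{(d+k)/n}$, and the result follows.
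\end{proof}

\section{Conclusion}

Theorem \ref{range} now follows. Given $\alpha<1$, put $m=\lfloor\alpha n\rfloor$. If $m\ge1$, then $\delta\ge1-\alpha$, so Theorem \ref{fixedk} bounds $\e_1(m,n)$ below by a positive number that depends only on $\alpha$. If $m=0$, then $\e_1(m,n)=\pi/2$. The value $\alpha=1$ is impossible, because an $n$-dimensional topological subsphere meets every line through the origin and is therefore the whole of $S^n$. The two assertions about $\e$ are the case $k=1$ of Theorem \ref{threshold}.

We have found the range of each constant separately, but not the full trade-off between them. The main thing left open is the behaviour of $\e_1(m,n)$ when $\delta=(n-m)/n$ is small, where Theorem \ref{fixedk} shows only that the correct power of $\delta$ lies between $1$ and $3/2$. Informally, the gap arises as follows. Proposition \ref{polygon} gives a great circle that returns to $X$ at intervals of length about $\delta$, and in between we used nothing more than the fact that it moves at unit speed. But a typical direction has a component of size only about $\sqrt\delta$ normal to a submanifold of codimension $\delta n$. This suggests that $3/2$ may be the truth. To prove it along these lines one would need to find an inscribed polygon whose sides point in typical directions, and we do not know how to do that.

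\begin{thebibliography}{99}

\bibitem{Assouad} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{BK} B. Bukh and R. Karasev, \emph{Suborbits in Knaster's problem}, Bull. Lond. Math. Soc. \textbf{46} (2014), 269--278.

\bibitem{CFPTT} I. Chalendar, E. Fricain, A. I. Popov, D. Timotin and V. G. Troitsky, \emph{Finitely strictly singular operators between James spaces}, J. Funct. Anal. \textbf{256} (2009), 1258--1268.

\bibitem{Dold} A. Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. \textbf{19} (1983), 65--69.

\bibitem{Fan} K. Fan, \emph{A generalization of Tucker's combinatorial lemma with topological applications}, Ann. of Math. (2) \textbf{56} (1952), 431--437.

\bibitem{GW} W. T. Gowers and K. Wyczesany, \emph{High-dimensional tennis balls}, arXiv:1912.10679.

\bibitem{GW2} W. T. Gowers and K. Wyczesany, \emph{A counterexample to a strengthening of a question of V. D. Milman}, Ann. H. Lebesgue \textbf{6} (2023), 427--448.

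\bibitem{Kostlan} E. Kostlan, \emph{On the distribution of roots of random polynomials}, From Topology to Computation: Proceedings of the Smalefest, Springer, 1993, pp. 419--431.

\bibitem{LMPV} C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin, \emph{A simple tool for bounding the deviation of random matrices on geometric sets}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2169, Springer, 2017, pp. 277--299. Theorem numbers refer to arXiv:1603.00897.

\bibitem{Makeev} V. V. Makeev, \emph{The Knaster problem and almost spherical sections}, Mat. Sb. \textbf{180} (1989), 424--431.

\bibitem{Matousek} J. Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Milman} V. D. Milman, \emph{A few observations on the connections between local theory and some other fields}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1317, Springer, 1988, pp. 283--289.

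\bibitem{Schechtman} G. Schechtman, \emph{A remark concerning the dependence on $\e$ in Dvoretzky's theorem}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1376, Springer, 1989, pp. 274--277.

\bibitem{Vershynin} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
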